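\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Construction}[Definition]{Construction}
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{pQuestion}{Question}
\theoremstyle{plain}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{pTheorem}{Theorem}
\newtheorem*{pCorollary}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
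\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kt}{k\llbracket t\rrbracket}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\id}{\mathrm{id}}

\title[Kn\"orrer type equivalences via orders]{Noncommutative Kn\"orrer type equivalences in arbitrary dimension via one dimensional orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every isolated singularity with a noncommutative resolution, of any Krull dimension, is singular equivalent to a subalgebra of finite codimension in a matrix algebra over $\kt$. The equivalence lifts to relative singularity categories. This extends the Kn\"orrer type equivalences of Kalck and Karmazyn from cyclic quotient surface singularities to a class containing all threefold flops. It also identifies the singularity categories of such orders: they are exactly the generalised cluster categories.

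The proof realises a dg algebra one cell at a time by tilting theory for orders, and uses strong shift equivalence to get by with a single branch. K-theory shows that Krull dimension one is optimal and that the resolution hypothesis cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Buchweitz \cite{Bu} and Orlov \cite{Or} attach to a Noetherian ring $R$ its singularity category
\[
D_{sg}(R):=D^b(\md R)/\per R ,
\]
and rings for which these categories agree are said to be \emph{singular equivalent}. This relation does not preserve Krull dimension. By Kn\"orrer's theorem \cite{Kn}, the hypersurface $f+xy$ is singular equivalent to the hypersurface $f$, two dimensions lower. Kalck and Karmazyn \cite{KK} showed that such a drop also occurs for non-hypersurfaces: each cyclic quotient surface singularity is singular equivalent to a finite dimensional local algebra. They obtain this by comparing noncommutative resolutions of the two rings, which suggests a general problem.

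\begin{pQuestion}
Let $R$ be any isolated singularity with a noncommutative resolution. How far can its Krull dimension be lowered without changing the singularity category?
\end{pQuestion}

We show that it can always be lowered to one, and that in general it cannot be lowered further.

\subsection*{Main results and strategy of proof}
Let $k$ be an algebraically closed field. In this paper an \emph{order} is an algebra $K$ with
\[
t^NM_n(\kt)\subseteq K\subseteq M_n(\kt)\qquad\text{for some } n,N\ge 1.
\]
For $n=1$ these are the unibranch curve singularities. A noncommutative resolution of $R$ is an algebra $A$ of finite global dimension with an idempotent $e$ such that $eAe=R$ and $A/AeA$ is finite dimensional, see Definition \ref{D:NCR}. Its relative singularity category is $\Delta_R(A):=D^b(\md A)/\thick(eA)$.

\begin{pTheorem}[Theorem \ref{T:main}]
Let $A$ be a noncommutative resolution of $R$. Then there is an order $K$, with a noncommutative resolution $\Lambda=\End_K(K\oplus M)$, such that
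\[
\Delta_K(\Lambda)\cong\Delta_R(A)\qquad\text{and}\qquad D_{sg}(K)\cong D_{sg}(R).
\]
\end{pTheorem}

No assumption is made on the dimension of $R$ or the characteristic of $k$, and $R$ need not be Gorenstein or commutative. The theorem applies to reduced curve singularities and to ADE hypersurfaces of any dimension \cite{Leu}, to rational surface singularities and threefold flopping contractions \cite{VdB}, and to isolated quotient singularities in characteristic zero. For flops of type $cA$, Kn\"orrer's theorem already gives a reduction to a curve. Flops of types $cD$ and $cE$ are not of the form $f+xy$, and we know of no earlier reduction to dimension one for them.

The proof also determines which categories occur. Call a dg algebra $B$ \emph{regular} if it has no positive cohomology, $H^0B$ is finite dimensional, and the simple $H^0B$-modules are perfect over $B$. Its generalised cluster category is $\cC(B):=\per B/D_{fd}(B)$.

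\begin{pCorollary}[Corollary \ref{C:class}]
The singularity categories of orders are precisely the categories $\cC(B)$ with $B$ regular. In particular, they include the cluster category of every Jacobi-finite quiver with potential.
\end{pCorollary}

Both categories in the Theorem are determined by the derived quotient $B$ of $A$ by $e$, which is regular. So we must show that every regular $B$ is the derived quotient of an order of finite global dimension. We first show that such derived quotients are closed under two operations: one-point extension, and inversion of a rigid morphism. Together these attach arbitrary cells of negative degree. The difficulty lies in degree zero, where a new generator may close an oriented cycle, and the obstruction to adjoining it is a class in $NK_1(H^0B)$. We produce all the classes that are needed from one nilpotent matrix, and hence from one copy of $\kt$.

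\subsection*{Descriptions of the algebras}
The resolution $\Lambda$ is obtained from the order
\[
\begin{pmatrix}\kt&\kt\\ t^N\kt&k+t^N\kt\end{pmatrix}
\]
by repeatedly adding a vertex (Construction \ref{Con}) and passing to the endomorphism ring of a tilting lattice. If $NK_1(A/AeA)=0$, then one may start from a field instead, and $K$ is finite dimensional. This holds for quotient singularities (Example \ref{E:quot}), so the theorem contains the existence of the equivalences in \cite{KK}. It does not recover the explicit presentations given there. Our algebras $K$ are large, we do not claim that they are Gorenstein, and in general they cannot be local (Remark \ref{R:limits}). Non-isolated singularities are not treated.

\subsection*{Further results and related work}
The equivalences of \cite{KK} were lifted to projective surfaces by Karmazyn, Kuznetsov and Shinder \cite{KKS}. In higher dimensions, Kalck and Pavic \cite{KP} construct finite dimensional algebras for anticanonical cones over many Fano varieties. On the other hand, Kalck, Klapproth and Pavic \cite{KKP} show that no non-nodal threefold flop is singular equivalent to a finite dimensional Gorenstein algebra. Our theorem shows that this obstruction disappears one dimension higher.

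Generalised cluster categories are due to Amiot \cite{Am} and Guo \cite{Gu}. That singularity categories of resolved rings are of this form is known from \cite{TV,KY}; the Corollary is the converse.

Several ideas are borrowed. Presenting an algebra as a localisation of a triangular one goes back to Neeman, Ranicki and Schofield \cite{NRS}, and was developed for dg categories by Efimov \cite{Ef}. Gluing two algebras and then killing a cone is the construction of Land and Tamme \cite{LT}. To stay among ordinary rings we use Bongartz completion \cite{Bo}, in the spirit of silting reduction \cite{IY}. The link between strong shift equivalence and $NK_1$ is due to Boyle and Schmieding \cite{BS}, and the obstruction in dimension zero is a K-theoretic form of Lenzing's trace argument \cite{Len}.

\subsection*{Structure of paper}
Section 2 collects what we need on singularity categories, dg localisation and nilpotent matrices. Section 3 develops the operations on resolutions of orders. Section 4 proves the main theorem, and Section 5 shows in which respects it is optimal.

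\subsection*{Notational preliminaries}
Modules are right modules, and $fg$ means $g$ followed by $f$. Triangulated categories carry their standard dg enhancements, quotients are dg quotients \cite{Dr}, and $\cong$ between them denotes a quasi-equivalence. For a dg category $\cA$, we write $\add\cA\subseteq\per\cA$ for the closure of the representable modules under finite sums and summands. We call $\cA$ \emph{connective} if its morphism complexes have no positive cohomology, and then assume, by truncating, that they vanish in positive degrees. Finally, $D_{fd}(B)$ consists of the dg modules with finite dimensional total cohomology.

\section{Singularity categories}
This section fixes definitions and proves two preparatory lemmas.

\subsection{(Relative) singularity categories}
\begin{Definition}\label{D:NCR}
A \emph{noncommutative resolution} of $R$ is a pair $(A,e)$, where $A$ is an algebra of finite global dimension that is module-finite over a complete local Noetherian commutative $k$-algebra with residue field $k$, and $e\in A$ is an idempotent with $eAe=R$ and $\dim_kA/AeA<\infty$. We write $\Delta(A,e)=\Delta_R(A)$, and let $\cP(A,e)\subseteq\Delta(A,e)$ be the full dg subcategory of finitely generated projective $A$-modules. The \emph{derived quotient} is the dg algebra $\REnd_{\Delta(A,e)}(A)$.
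\end{Definition}

For a complete local isolated singularity $R$, this includes every algebra $\End_R(R\oplus M)$ of finite global dimension with $M$ locally free on the punctured spectrum. The next statement is essentially contained in \cite{KY,TV}.

\begin{Lemma}\label{L:KY}
The derived quotient $B$ of $(A,e)$ is regular, $H^0B=A/AeA$, and
\[
\cP(A,e)\cong\add B,\qquad \Delta_R(A)\cong\per B,\qquad D_{sg}(R)\cong\cC(B).
\]
\end{Lemma}
\begin{proof}
By \cite[Section 2]{KY}, $B$ is connective with $H^0B=A/AeA$, the functor $-\Lo_AB$ embeds $\Delta_R(A)$ in $\per B$, and restriction identifies $D(B)$ with the complexes of $A$-modules whose cohomology is killed by $e$. A simple $A/AeA$-module $S$ is perfect over $A$, so $S\cong S\Lo_AB$ is perfect over $B$. Since $A$ is semiperfect, projective $A/AeA$-modules lift to $A$. This gives the first equivalence. The second follows, as $\add B$ generates $\per B$ without taking summands \cite[Section 2]{IY}. The third holds because $X\mapsto Xe$ identifies $D^b(\md R)$ with $D^b(\md A)/\thick(\md A/AeA)$, see \cite[Proposition 3.3]{KY}.
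\end{proof}

\subsection{Cells and localisation}
Let $\cA$ be a dg category and let $r\in\cA(a,b)$ be a cycle of degree $1-m$. To \emph{attach a cell} of degree $-m$ is to form $\cA\langle y\rangle$ by freely adjoining $y\colon a\to b$ with $dy=r$. For a dg $\cA$-module $X$, the \emph{one-point extension} $\cA[X]$ has one more object $q$, with $\Hom(-,q)=X$ and $\Hom(q,-)=0$ on $\cA$, and $\End(q)=k$.

For a cycle $\sigma$ of degree zero, let $\cA[\sigma^{-1}]$ be the dg localisation \cite[Section 8.2]{To}, that is, the homotopy pushout collapsing the arrow $\sigma$ to an identity. It has two standard descriptions.
\begin{enumerate}
\item[(L1)] It is the full dg subcategory of $\per\cA/\thick(\cone\sigma)$ on the objects of $\cA$.
\item[(L2)] It arises from $\cA$ by attaching an inverse of $\sigma$ in degree $0$, two cells of degree $-1$ and one of degree $-2$, see \cite[Section 3.7]{Dr}. Every dg functor that makes $\sigma$ invertible in $H^0$ extends to this dg category.
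\end{enumerate}
By (L2), if $\cA$ is connective then $H^0\cA[\sigma^{-1}]$ is generated by $H^0\cA$ and $\sigma^{-1}$.

\begin{Lemma}\label{L:cell}
Let $X=\cone(r\colon a[m-1]\to b)$, and let $\sigma\colon b\to q$ be the canonical morphism in $\cA[X]$. Then $\cA[X][\sigma^{-1}]\cong\cA\langle y\rangle$, with $q$ corresponding to $b$.
\end{Lemma}
\begin{proof}
Let $\cA_1$ be obtained from $\cA$ by freely adjoining $q$ and $\sigma$. Then $\cA[X]=\cA_1\langle\eta\rangle$, where $\eta\colon a\to q$ satisfies $d\eta=\sigma r$, and $\cA_1[\sigma^{-1}]\cong\cA$. Attaching a cell is a homotopy pushout, because dg categories over a field form a left proper model category \cite{Ho}. It therefore commutes with localisation.
\end{proof}

\subsection{Nilpotent matrices}
For a ring $C$, let $NK_1(C)$ be the kernel of the map $K_1(C[u])\to K_1(C)$ given by $u\mapsto0$. Each of its elements is the class $[1-uw]$ of a nilpotent matrix $w$ over $C$, see \cite[Section III.3]{We}. \emph{Strong shift equivalence} is the equivalence relation on square matrices generated by $\alpha\beta\sim\beta\alpha$, where $\alpha$ and $\beta$ may be rectangular.

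\begin{Theorem}[Boyle and Schmieding \cite{BS}]\label{T:BS}
A nilpotent matrix $w$ over a ring $C$ is strong shift equivalent to a zero matrix if and only if $[1-uw]=0$ in $NK_1(C)$.
\end{Theorem}

The following lemma is the reason that one branch suffices. Its proof uses the familiar Frobenius and Verschiebung operators on $NK_1$.

\begin{Lemma}\label{L:one}
Let $z_1,\dots,z_l$ be nilpotent elements of a $k$-algebra $C$. There is a nilpotent square matrix $x$ over $C$, and there are nilpotent matrices $w_j$ over $k[x]$, such that each $z_j\oplus w_j$ is strong shift equivalent over $C$ to a zero matrix.
\end{Lemma}
\begin{proof}
Choose $\nu$ with $z_j^\nu=0$ for all $j$, and positive integers $m_j$, invertible in $k$, with $m_j\ge\nu m_{j-1}$. Let $x_j$ be the companion matrix of the polynomial $T^{m_j}-z_j$, so that $x_j^{m_j}=z_j\cdot\id$. Put $x=x_1\oplus\dots\oplus x_l$. Let $H$ and $H_j$ be the images in $NK_1(C)$ of $NK_1(k[x])$ and $NK_1(k[z_j])$ respectively.

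The determinant identifies $NK_1(k[z_j])$ with $1+uz_jk[z_j][u]$. This group is generated by the elements $1-cu^pz_j^q$ with $c\in k$ and $p,q\ge1$, and it is $m_j$-divisible by the binomial series. We prove $H_j\subseteq H$ by descending induction on $j$. The group $H$ contains
\[
[1-cu^px^{qm_j}]=\sum_{i=1}^l\,[1-cu^px_i^{qm_j}].
\]
The terms with $i<j$ vanish, since $x_i^{m_j}=0$. The terms with $i>j$ lie in $H_i\subseteq H$. The remaining term is $m_j[1-cu^pz_j^q]$. Hence $H_j=m_jH_j\subseteq H$.

It follows that $-[1-uz_j]=[1-uw_j]$ for a nilpotent matrix $w_j$ over $k[x]$, and Theorem \ref{T:BS} applies to $z_j\oplus w_j$.
\end{proof}

\section{Resolutions of orders}
This section shows that derived quotients of orders are closed under several operations. The same arguments apply to finite dimensional algebras, and we treat both cases together.

\subsection{Models}
An order $\Lambda$ is free of finite rank over the central subring $k\llbracket t^N\rrbracket$, and $Q:=\Lambda[t^{-N}]=M_n(k(\!(t)\!))$. A \emph{lattice} is a finitely generated $\Lambda$-module $L$ without nonzero finite dimensional submodules. Its \emph{rank} is the length of the $Q$-module $L\otimes_\Lambda Q$. Extensions of lattices are lattices.

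The endomorphism ring of a nonzero lattice is again an order. Indeed, for $\Omega=M_n(\kt)$ it lies between $t^N\End_\Omega(L\Omega)$ and $\End_\Omega(L\Omega)$, and the latter is a matrix algebra over $\kt$.

\begin{Definition}
A \emph{model of dimension one} is an order $\Lambda$ of finite global dimension with an idempotent $e$ such that $e\Lambda$ has a direct summand $E_1$ of rank one. A \emph{model of dimension zero} is a finite dimensional algebra of finite global dimension with any idempotent; in this case every finitely generated module is called a lattice.
\end{Definition}

A model $(\Lambda,e)$ is a noncommutative resolution of $e\Lambda e$, because nonzero ideals of an order have finite codimension. In dimension one, $e\Lambda e$ is an order, and a lattice of rank $r$ embeds in $E_1^r$ with finite colength. From now on, all models in a given statement have the same dimension.

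\subsection{Adding a vertex}
\begin{Construction}\label{Con}
Let $(\Lambda,e)$ be a model. In dimension one, let $E$ be a finitely generated projective module and $L\subsetneq E$ a submodule of finite colength. Define the order
\[
\Lambda':=\begin{pmatrix}\Lambda&\Hom_\Lambda(E,\Lambda)\\ L&k\cdot\id_E\oplus\Hom_\Lambda(E,L)\end{pmatrix}\subseteq\End_\Lambda(\Lambda\oplus E).
\]
In dimension zero, let $L$ be any lattice, let $E=0$, and put $\Lambda':=\left(\begin{smallmatrix}\Lambda&0\\ L&k\end{smallmatrix}\right)$.

Write $f$ and $g$ for the two diagonal idempotents, so that $f\Lambda'f=\Lambda$ and $\Lambda'/\Lambda'f\Lambda'=k$. Put $G:=g\Lambda'$ and
\[
i:=-\otimes_\Lambda f\Lambda'=\Hom_\Lambda(\Lambda\oplus E,-).
\]
There are natural maps $iL\hookrightarrow G\to iE$. The module $S:=G/iL$ is one dimensional with $Sf=0$. Let $T:=\cone(G\to iE)$.
\end{Construction}

\begin{Lemma}\label{L:vertex}
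The algebra $\Lambda'$ has finite global dimension. The functor $i$ is exact, preserves projectives, lattices and ranks, and is fully faithful on derived categories. For $M\in\per\Lambda$,
\begin{gather*}
\RHom(iM,S)=0,\qquad \RHom(T,iM)=0,\qquad \REnd(T)=k,\\
\RHom(iM,T)=\RHom(M,\cone(L\to E)).
\end{gather*}
\end{Lemma}
\begin{proof}
The second description of $i$ shows that it is exact and preserves lattices and ranks. It is left adjoint to the exact functor $(-)f$, and $(iM)f=M$. So it preserves projectives, and $\RHom(iM,M')=\RHom(M,M'f)$. This proves full faithfulness and the first and last formulas.

For a finitely generated $\Lambda'$-module $M'$, the kernel and cokernel of $i(M'f)\to M'$ are killed by $f$, so they are sums of copies of $S$. Both $i(M'f)$ and $S=G/iL$ have projective dimension at most $\operatorname{gldim}\Lambda+1$. Thus $\Lambda'$ has finite global dimension.

The map $\RHom(iE,iM)\to\RHom(G,iM)$ is the identity of $\Hom_\Lambda(E,M)$, so $\RHom(T,iM)=0$. Using the two vanishing statements,
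\[
\REnd(T)\cong\RHom(T,G[1])\cong\RHom(T,S[1])\cong\RHom(G,S)=k.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:enlarge}
Suppose that $E\in\add e\Lambda$, and put $\Delta=\Delta(\Lambda,e)$ and $\Delta'=\Delta(\Lambda',e)$.
\begin{enumerate}
\item The functor $i\colon\Delta\to\Delta'$ is fully faithful. In $\Delta'$ we have $\RHom(G,i-)=0$, $\REnd(G)=k$ and $\RHom(i-,G)\cong\RHom_\Delta(-,L)$.
\item The functor $i$ induces $\Delta\cong\Delta(\Lambda',e+g)$ and $\cP(\Lambda,e)\cong\cP(\Lambda',e+g)$.
\item Given a lattice $L_0$, one can choose $L$ and $E\in\add e\Lambda$ so that $L=L_0\oplus E'$ with $E'\in\add e\Lambda$, and $G/iL_0$ is a lattice.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The functors $i$ and $(-)f$ exchange $\thick(e\Lambda)$ and $\thick(e\Lambda')$. Hence the adjunction descends to the quotients, and its unit remains invertible. By Lemma \ref{L:vertex}, $T$ is left orthogonal and $S$ is right orthogonal to $\thick(e\Lambda')$. So morphisms out of $T$ and into $S$ are unchanged in $\Delta'$. The formulas follow, because $T\cong G[1]$ in $\Delta'$ and $S=G/iL$.

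(2) By (1), $\Delta'$ has a semiorthogonal decomposition into $i\Delta$ and the exceptional object $G$. The projective $\Lambda'$-modules form $\add(i\Lambda\oplus G)$.

(3) In dimension zero take $L=L_0$. In dimension one, embed $L_0$ with finite colength in $E_0\in\add e\Lambda$, and take
\[
L=L_0\oplus E_1t^N\subsetneq E=E_0\oplus E_1 .
\]
An endomorphism $\lambda\,\id_E+\phi$ with $\phi\in\Hom(E,L)$ can have image in $E_0$ only if $\lambda=0$. Therefore $G\to iE_1$ has kernel $iL_0$, and $G/iL_0$ embeds in the lattice $iE_1$.
\end{proof}

With the choices in (3), we say that the model $(\Lambda',e+g)$ is obtained by \emph{enlarging along $L_0$}. This leaves $\cP$ unchanged, and it embeds $L_0$ in an object that vanishes in $\Delta$, with a lattice as cokernel.

\subsection{Realisable dg categories}
\begin{Definition}
A dg category $\cA$ with finitely many objects is \emph{realisable} if $\add\cA\cong\cP(\Lambda,e)$ for some model $(\Lambda,e)$.
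\end{Definition}

In this case $\per\cA\cong\Delta(\Lambda,e)$, and the endomorphism dg algebra of the sum of all objects is regular, by Lemma \ref{L:KY}. Since realisability depends only on $\add\cA$, we will treat finite direct sums of objects as objects.

\begin{Proposition}\label{P:ops}
Let $\cA$ be realisable. Then so are:
\begin{enumerate}
\item $\cA[X]$, for every $X\in\per\cA$ without positive cohomology;
\item $\cA[\sigma^{-1}]$, for every $\sigma\colon a\to b$ that is \emph{rigid}, meaning that
\[
\Hom(a,b)=\End(b)\sigma+\sigma\End(a)\quad\text{in } H^0\cA;
\]
\item $\cA\langle y\rangle$, for every cell $y$ of negative degree.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $(\Lambda,e)$ be a model for $\cA$.

(1) Represent $X$ by a minimal bounded complex $P^\bullet$ of projective $\Lambda$-modules. If its top term $P^j$ has $j>0$, then $H^j(P^\bullet)\otimes_\Lambda\Lambda/\Lambda e\Lambda=H^j(X)=0$. By minimality $P^j\in\add e\Lambda$, so this term can be deleted. Thus $X$ is represented by a complex of lattices $L^{-m}\to\dots\to L^0$.

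Suppose $m\ge1$. Enlarge along $L^{-m}$, apply $i$, and replace the first two terms by the cokernel of the injection
\[
iL^{-m}\to iL^{1-m}\oplus G.
\]
This cokernel is an extension of $G/iL^{-m}$ by $iL^{1-m}$, so it is a lattice. The new complex is shorter, and it still represents $X$ because $G$ vanishes in $\Delta$. Eventually $X$ is represented by a single lattice $L_0$. For the data of Lemma \ref{L:enlarge}(3), part (1) of that lemma gives $\cP(\Lambda',e)\cong\add\cA[X]$.

(2) Lift $\sigma$ to a map $s\colon P_1\to P_0$ of projective $\Lambda$-modules. After enlarging along $P_1$, there is an injection $j\colon P_1\to E$ with $E\in\add e\Lambda$ whose cokernel is a lattice. By adding further components to $j$, we may assume that every map from $P_1$ to $\add e\Lambda$ factors through $j$. Define $U$ by
\[
0\to P_1\xrightarrow{\ \delta=(s,j)\ }P_0\oplus E\to U\to0 .
\]
Then $U$ is a lattice, $U\cong\cone\sigma$ in $\Delta$, and $\Ext^1(U,e\Lambda)=0$.

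Let $\phi\colon P_1\to P_0\oplus E$ be any map. By rigidity, $\phi$ is congruent to some $\beta\delta+\delta\alpha$ modulo maps that factor through $\add e\Lambda$. Such maps factor through $j$, hence through $\delta$. So $\phi\in\End(P_0\oplus E)\delta+\delta\End(P_1)$, which means that $\Ext^1(U,U)=0$.

Thus $W:=U\oplus e\Lambda$ has projective dimension at most one and no self-extensions. Following Bongartz \cite{Bo}, a finite set of generators of $\Ext^1(W,\Lambda)$ defines an extension
\[
0\to\Lambda\to V\to W^r\to0
\]
for which $V\oplus W$ is a tilting module. It is a lattice, so $\Lambda'':=\End_\Lambda(V\oplus W)$ is again an order, respectively finite dimensional. It has finite global dimension by tilting theory. Let $e''$ be the projection onto $W$. In dimension one, $E_1$ is a summand of $W$ of rank one. So $(\Lambda'',e'')$ is a model in both cases. Finally,
\[
\Delta(\Lambda'',e'')\cong\per\Lambda/\thick(W)\cong\per\cA/\thick(\cone\sigma),
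\]
and $V\cong\Lambda$ in this quotient. By (L1), $\cP(\Lambda'',e'')\cong\add\cA[\sigma^{-1}]$.

(3) Use the notation of Lemma \ref{L:cell}, with $m\ge1$. The module $X$ has no positive cohomology, and $H^0X$ is generated by $\sigma$. So $\sigma$ is rigid in $\cA[X]$, and (1) and (2) apply.
\end{proof}

The next lemma supplies the only piece of $\cA$ that will not come from these operations.

\begin{Lemma}\label{L:seed}
For $N\ge1$, the free dg algebra $k\langle t,y\rangle$ with $|t|=0$ and $dy=t^N$ is realisable in dimension one.
\end{Lemma}
\begin{proof}
Let $\Gamma$ be given by the formula of Construction \ref{Con} for the algebra $k[t]$ and the modules $t^Nk[t]\subset E=k[t]$. The proof of Lemma \ref{L:vertex} applies verbatim. It shows that $iE$ and $T$ generate $\per\Gamma$ and form the one-point extension of $k[t]$ by $\cone(t^N)$. The canonical map $iE\to T$ has cone $G[1]$. By Lemma \ref{L:cell}, the derived quotient of $\Gamma$ by $g$ is $k\langle t,y\rangle$.

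As a complex this derived quotient is $\cone(\Gamma g\Lo_{g\Gamma g}g\Gamma\to\Gamma)$, and its cohomology is killed by the central element $t^N$. It is therefore unchanged by the flat base change $k[t^N]\to k\llbracket t^N\rrbracket$. This base change turns $\Gamma$ into the order obtained from $t^N\kt\subset\kt$, which has finite global dimension by Lemma \ref{L:vertex}. Its projective module $G$ has rank one.
\end{proof}

\begin{Lemma}\label{L:End}
Every model of dimension one can be replaced, without changing $\cP$, by a model $(\Lambda,e)$ with $\Lambda=\End_{e\Lambda e}(\Lambda e)$.
\end{Lemma}
\begin{proof}
Models and derived quotients are compatible with passing to opposite algebras. So we may apply Construction \ref{Con} and Lemma \ref{L:enlarge}(2) to left modules, with $L$ free on two generators $l_1,l_2$. This gives a model $(\Lambda',e')$ with the same $\cP$, where $e'=e+g$ and $f\Lambda'g=L$. Let $Q'$ be its simple ring of fractions. Then
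\[
\Gamma:=\End_{e'\Lambda'e'}(\Lambda'e')=\{\gamma\in Q'\mid\gamma\Lambda'e'\subseteq\Lambda'e'\}
\]
contains $\Lambda'$, and $\Gamma g=\Lambda'g$. The map $(Q'f)^2\to Q'g$ given by $(\gamma_1,\gamma_2)\mapsto\gamma_1l_1+\gamma_2l_2$ is bijective. It sends $(\Gamma f)^2$ into $\Lambda'g$, and $(\Lambda'f)^2$ onto the subspace $\Lambda'f\Lambda'g$ of codimension one. Hence $2\dim_k\Gamma f/\Lambda'f\le1$, and $\Gamma=\Lambda'$.
\end{proof}

\section{Equivalence of (relative) singularity categories}
Fix a regular dg algebra $B$ and put $\cB=\add B$. Changing $B$ without changing $\cB$, we assume that $C:=H^0B$ is basic. Write $C=\Sigma\oplus J$, where $J$ is the radical and $\Sigma$ is spanned by primitive orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_p$. We identify $H^0\cB$ with $\proj C$. Throughout this section models have dimension one, except that dimension zero is also allowed when $NK_1(C)=0$.

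We first construct a dg functor from a realisable dg category to $\cB$ that is an equivalence on $H^0$, and then correct it in negative degrees.

\subsection{Constructing a functor}
\begin{Definition}
A \emph{configuration} $\cS$ is a $k$-linear category with finitely many objects and a faithful functor $F\colon\cS\to\proj C$. We regard $\cS(a,b)$ as a subspace of $\Hom_C(Fa,Fb)$, and abbreviate $\cS(a,a)$ to $\cS(a)$. Objects $a,b$ are \emph{orthogonal} if $\cS(a,b)=0=\cS(b,a)$. We call $\cS$ \emph{good} if there are a realisable $\cA$ with the same objects and a dg functor $F\colon\cA\to\cB$ such that $\cS(a,b)$ is the image of $H^0\cA(a,b)$ for all $a,b$.
\end{Definition}

In this situation we can always arrange $H^0\cA=\cS$. Indeed, attach cells of degree $-1$ along a basis of the kernel of $H^0F$, extend $F$ over them, and use Proposition \ref{P:ops}(3). To \emph{adjoin} module maps to $\cS$ is to pass to the configuration that they generate together with $\cS$.

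\begin{Lemma}\label{L:moves}
The following operations preserve good configurations.
\begin{enumerate}
\item[(a)] Adding an object $q$, with $Fq$ arbitrary, and adjoining finitely many maps from old objects to $q$.
\item[(b)] Adjoining $\sigma^{-1}$, where $\sigma\in\cS(a,b)$ is an isomorphism of $C$-modules and $\cS(a,b)=\cS(b)\sigma+\sigma\cS(a)$.
\item[(c)] Adjoining a map $\phi\colon Fa\to Fb$ such that $\phi\,\cS(b,a)\subseteq\cS(b)$.
\item[(d)] Adjoining the identity maps $a\rightleftarrows b$, where $a$ and $b$ are orthogonal, $Fa=Fb$, and $\cS(a)+\cS(b)$ is a subalgebra of $\End_C(Fa)$.
\end{enumerate}
After \textup{(d)}, the endomorphism algebra of $a$ is $\cS(a)+\cS(b)$.
\end{Lemma}
\begin{proof}
Assume $H^0\cA=\cS$. For (a), apply Proposition \ref{P:ops}(1) with $X$ a sum of representable modules, one for each new map. Part (b) follows from Proposition \ref{P:ops}(2) and (L2).

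For (c), use (a) to add $q$ with $Fq=Fb$ and the maps $\tau=\id\colon b\to q$ and $\phi\colon a\to q$. The morphisms from $b$ to $q$ are then $\tau\cS(b)+\phi\,\cS(b,a)=\tau\cS(b)$. Invert $\tau$ by (b), and discard $q$, which has become isomorphic to $b$.

For (d), adjoin $\sigma=\id\colon a\to b$ by (c). As $\cS(b,a)=0$, the algebras $\cS(a)$ and $\cS(b)$ do not change, and the morphisms from $a$ to $b$ are
\[
\cS(b)\,\sigma\,\cS(a)=\cS(b)\sigma+\sigma\cS(a).
\]
So (b) applies. In the result, the endomorphisms of $a$ are generated by $\cS(a)$ and $\cS(b)$.
\end{proof}

\begin{Lemma}\label{L:sse}
Let $w\in M_r(C)$ be strong shift equivalent to a zero matrix. Every good configuration can be extended, by new objects orthogonal to the old ones, to a good configuration containing an object $q$ with $Fq=C^r$ and $\cS(q)=k[w]$.
\end{Lemma}
\begin{proof}
For a zero matrix this is (a), with no maps. By induction it suffices to pass from an object $q$ with $\cS(q)=k[\alpha\beta]$ to one with endomorphism algebra $k[\beta\alpha]$. Use (a) to add $q'$ and $\beta\colon q\to q'$. Then $\alpha\,\cS(q,q')=\alpha\beta\,k[\alpha\beta]\subseteq\cS(q)$, so (c) adjoins $\alpha\colon q'\to q$. Now $\cS(q')=k+\beta\,k[\alpha\beta]\,\alpha=k[\beta\alpha]$.
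\end{proof}

\begin{Proposition}\label{P:cover}
The full subcategory of $\proj C$ on $\varepsilon_1C,\dots,\varepsilon_pC$ is good.
\end{Proposition}
\begin{proof}
Choose a basis $z_1,\dots,z_l$ of $J$ such that each $z_j$ lies in some $\varepsilon_iJ\varepsilon_{i'}$ and each power of $J$ is spanned by an initial segment. Then
\[
C_j:=\Sigma\oplus kz_1\oplus\dots\oplus kz_j
\]
is a subalgebra, and $C_j=C_{j-1}+k[z_j]$.

First consider dimension one. Let $x\in M_r(C)$ and $w_j$ be as in Lemma \ref{L:one}, and choose $N$ with $x^N=0$. There is a dg functor $k\langle t,y\rangle\to\cB$ that sends $t$ to a cycle representing $x$. By Lemma \ref{L:seed}, the configuration with one object $o$, $Fo=C^r$ and $\cS(o)=k[x]$ is good. By (a), add objects $a_i$ with $Fa_i=\varepsilon_iC$ and no maps, and put $a=\bigoplus a_i$. We prove by induction on $j$ that there is a good configuration containing $a$ and $o$ in which
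\begin{equation}\label{E:ind}
\cS(a)=C_j,\qquad x\in\cS(o),\qquad a\text{ and }o\text{ are orthogonal}.
\end{equation}
We have just established this for $j=0$.

Assume \eqref{E:ind} for $j-1$, and let $w_j$ have size $m$ over $k[x]$. Add an object $b$ with $Fb=C$ and no maps. Lemma \ref{L:sse} provides an object $q$, orthogonal to $a$, $b$ and $o$, with $Fq=F(b\oplus o^m)$ and $\cS(q)=k[z_j\oplus w_j]$. Since $w_j\in M_m(\cS(o))$,
\[
\cS(b\oplus o^m)+\cS(q)=\bigl(k\times M_m(\cS(o))\bigr)+k[z_j\oplus w_j]=k[z_j]\times M_m(\cS(o)),
\]
which is a subalgebra. Apply (d) to $b\oplus o^m$ and $q$. By the displayed formula, we now have $\cS(b)=k[z_j]$, and $b$ is still orthogonal to $o$. The object $a$ was orthogonal to both $b\oplus o^m$ and $q$. So it remains orthogonal to $b$ and $o$, and $\cS(a)$ is unchanged. Now apply (d) to $a$ and $b$. This gives \eqref{E:ind} for $j$.

In dimension zero, start from the empty configuration and omit $o$. By Theorem \ref{T:BS}, each $z_j$ is strong shift equivalent to zero, so Lemma \ref{L:sse} provides $b$ directly.

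In both cases we reach $\cS(a)=C$. It remains to remove the other objects. For such an object $q$, choose a sum $a'$ of copies of the $a_i$ and an isomorphism $\phi\colon Fq\to Fa'$. Since $\cS(a')=\End_C(Fa')$, we can adjoin $\phi$ by (c). Then $\cS(q,a')=\cS(a')\phi$, so we can invert $\phi$ by (b) and discard $q$.
\end{proof}

\subsection{Realising the derived quotient}
\begin{Theorem}\label{T:real}
Every regular dg algebra $B$ is realisable in dimension one. If $NK_1(H^0B)=0$, then it is also realisable in dimension zero.
\end{Theorem}
\begin{proof}
View dg categories with $p$ objects as dg algebras containing $\Sigma$. Proposition \ref{P:cover} gives a realisable dg algebra $D$ and a map $F\colon D\to B$ under $\Sigma$ that is an isomorphism on $H^0$. Both algebras are augmented over $\Sigma=C/J$. Let
\[
Z(F):=\cone\bigl(\Sigma\Lo_D\Sigma\to\Sigma\Lo_B\Sigma\bigr),
\]
computed with reduced bar constructions. As $D$ and $B$ are regular, $H^*Z(F)$ is finite dimensional. We show that its dimension can be lowered whenever $F$ is not a quasi-isomorphism.

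Let $H=H^{-m}Y$ be the highest nonzero cohomology of $Y:=\cone F$. Then $m\ge1$, and $H$ is a $C$-bimodule. Filter $Z(F)$ by tensor length. The part of length zero is acyclic, the part of length one is $Y[1]$, and the part of length $j$ has cohomology in degrees at most $-m-j$. For $j=2$, the cohomology in degree $-m-2$ is generated by $J\otimes_\Sigma H$ and $H\otimes_\Sigma J$, on which the bar differential is multiplication. Therefore
\[
H^{-m-1}Z(F)=H/(JH+HJ),
\]
and this is nonzero because $J$ is nilpotent.

Choose an element of some $\varepsilon_iH\varepsilon_{i'}$ outside $JH+HJ$. It is represented by a cycle $r\in D$ of degree $1-m$ and an element $\beta\in B$ with $d\beta=Fr$. Put $D'=D\langle y\rangle$ with $dy=r$, and extend $F$ to $F'$ by $F'y=\beta$. Then $D'$ is realisable by Proposition \ref{P:ops}(3). Also $H^0D'=H^0D$, since for $m=1$ the cycle $r$ is already a boundary.

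The cone of $\Sigma\Lo_D\Sigma\to\Sigma\Lo_{D'}\Sigma$ has one dimensional cohomology, spanned by the class of the cell $y$. This class maps to the chosen nonzero element of $H^{-m-1}Z(F)$. By the octahedral axiom,
\[
\dim H^*Z(F')=\dim H^*Z(F)-1 .
\]
So after finitely many steps $F$ is a quasi-isomorphism.
\end{proof}

\subsection{Equivalence of singularity categories}
We can now prove the main result.

\begin{Theorem}\label{T:main}
Let $(A,e)$ be a noncommutative resolution of $R$. There are an order $K$ and a $K$-lattice $M$ such that $\Lambda=\End_K(K\oplus M)$ has finite global dimension and
\[
\Delta_K(\Lambda)\cong\Delta_R(A),\qquad D_{sg}(K)\cong D_{sg}(R).
\]
The first equivalence matches projective modules, and it matches the simple modules killed by the respective idempotents. If $NK_1(A/AeA)=0$, then the same equivalences also exist for a finite dimensional algebra $K$ with a finite dimensional noncommutative resolution $\Lambda$.
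\end{Theorem}
\begin{proof}
The derived quotient $B$ of $(A,e)$ is regular. By Theorem \ref{T:real} there is a model $(\Lambda,e')$ with $\cP(\Lambda,e')\cong\add B$. Put $K=e'\Lambda e'$ and $M=(1-e')\Lambda e'$. In dimension one we may assume $\Lambda=\End_K(K\oplus M)$, by Lemma \ref{L:End}. Applying Lemma \ref{L:KY} to both resolutions identifies both relative singularity categories with $\per B$, compatibly with projective and simple modules. It also identifies both singularity categories with $\cC(B)$.
\end{proof}

\begin{Remark}
As in \cite{KK}, the theorem passes to partial resolutions. Let $e_1\in A$ be an idempotent with $e\in e_1Ae_1$. Choose $e_1'\in\Lambda$ with $e'\in e_1'\Lambda e_1'$ such that $\add e_1A$ and $\add e_1'\Lambda$ correspond in $\per B$. Taking quotients by these subcategories and using Lemma \ref{L:KY} gives $D_{sg}(e_1Ae_1)\cong D_{sg}(e_1'\Lambda e_1')$.
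\end{Remark}

\begin{Corollary}\label{C:class}
For a $k$-linear triangulated category $\mathcal T$, the following are equivalent.
\begin{enumerate}
\item $\mathcal T$ is the singularity category of a ring with a noncommutative resolution.
\item $\mathcal T$ is the generalised cluster category of a regular dg algebra.
\item $\mathcal T$ is the singularity category of an order.
\end{enumerate}
These conditions hold for the cluster category of any Jacobi-finite quiver with potential.
\end{Corollary}
\begin{proof}
Lemma \ref{L:KY} shows that (1) implies (2), and together with Theorem \ref{T:real} that (2) implies (3). By K\"onig's theorem \cite{Ko}, see also \cite[Theorem 8.2]{BDG}, every order is of the form $eAe$ for an order $A$ of finite global dimension. So (3) implies (1). The complete Ginzburg dg algebra of a Jacobi-finite quiver with potential is regular \cite{KeY}.
\end{proof}

\section{Obstructions to generalisations}
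We first show that Krull dimension one cannot be improved to zero without the extra hypothesis of Theorem \ref{T:main}.

\begin{Proposition}\label{P:NK}
Let $B$ be regular. If $\cC(B)$ is quasi-equivalent to $D_{sg}(K)$ for a finite dimensional algebra $K$, then $NK_1(H^0B)=0$.
\end{Proposition}
\begin{proof}
For a dg category $\mathcal D$, let $NK_*(\mathcal D)$ be the cokernel of the split injection $K_*(\mathcal D)\to K_*(\mathcal D\otimes k[u])$ in nonconnective K-theory. These groups have long exact sequences for dg quotients \cite{Sch}.

Put $C=H^0B$. The modules $S\otimes k[u]$, for $S$ simple, generate the category of dg $B[u]$-modules whose total cohomology is finitely generated over $C[u]$. So this category is Morita equivalent to $D_{fd}(B)\otimes k[u]$. It has a bounded t-structure with heart $\md C[u]$. By the theorem of the heart \cite{Ba} and the homotopy invariance of G-theory, $NK_1(D_{fd}(B))=0$. In the same way $NK_1(D^b(\md K))=0$. We obtain injections
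\[
NK_1(B)\hookrightarrow NK_1(\cC(B))\cong NK_1(D_{sg}(K))\hookrightarrow NK_0(K).
\]
The last group vanishes, because $K_0$ is insensitive to nilpotent ideals. The first equals $NK_1(C)$, because $K_1$ of a connective dg algebra depends only on $H^0$.
\end{proof}

\begin{Corollary}
Let $R$ be a complete local Gorenstein threefold singularity over $\mathbb C$ with a small resolution whose exceptional curve is irreducible. Then $R$ is singular equivalent to an order. Unless $R$ is the node, there is no $\mathbb C$-linear triangle equivalence between $D_{sg}(R)$ and the singularity category of a finite dimensional algebra.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{T:main} to the basic noncommutative resolution of \cite{VdB}. Here $C=A/AeA$ is the contraction algebra. It is local, and it equals $\mathbb C$ only for the node \cite{DW}. In all other cases it surjects onto $\mathbb C[z]/(z^2)$, so $NK_1(C)\neq0$. As $D_{sg}(R)$ has a unique dg enhancement \cite[Corollary 3.4.7]{JKM}, Proposition \ref{P:NK} excludes a triangle equivalence.
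\end{proof}

The singularities of \cite{KK} lie on the other side of this obstruction.

\begin{Example}\label{E:quot}
Let a finite group $G\subset\mathrm{GL}(V)$ act freely on $V\setminus\{0\}$, where $V$ is a complex vector space. Let $A=\mathbb C\llbracket V\rrbracket\rtimes G$, and let $e$ be the idempotent of the trivial representation. The radical $J$ of $C=A/AeA$ is spanned by the elements $\phi g$ with $\phi(0)=0$.

If $g\ne1$, then $\phi$ is a sum of terms $(v-g(v))\psi$ with $v$ linear, and $(v-g(v))\psi g=[v,\psi g]$. Moreover $1=-\sum_{g\ne1}g$ in $C$. Hence $J=[J,C]$. The map $y\mapsto[\exp y]$ is a surjection $uJ[u]\to NK_1(C)$. It is additive by the Baker--Campbell--Hausdorff formula, and it is invariant under conjugation by units. As $C$ is spanned by its units, it vanishes on $u[J,C][u]$. So $NK_1(C)=0$.

By Theorem \ref{T:main} and Proposition \ref{P:NK}, the same vanishing then holds for every noncommutative resolution of $\mathbb C\llbracket V\rrbracket^G$. For cyclic $G$ and $\dim V=2$, this includes the reconstruction algebra used in \cite{KK}.
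\end{Example}

Finally, the Grothendieck group rules out two further strengthenings.

\begin{Remark}\label{R:limits}
If $K$ is an order, then $K_0(D_{sg}(K))$ is generated by the simple modules and one lattice of rank one.

(1) The order cannot always be chosen local. For a reduced curve singularity with $b$ branches, $K_0(D_{sg}(R))$ surjects onto $\mathbb Z^{b-1}$. So any singular equivalent order has at least $b-2$ simple modules.

(2) The resolution hypothesis cannot be omitted, even for terminal hypersurface singularities. Let $R$ be the completed cone over a smooth complex cubic threefold $X$ with hyperplane class $h$. By \cite{Ku,KaKu}, the group $G_0(R)_{\mathbb Q}$ contains $CH^*(X)_{\mathbb Q}/hCH^*(X)_{\mathbb Q}$. This contains the intermediate Jacobian of $X$ modulo torsion \cite{BM}, and so it is uncountable. Hence $K_0(D_{sg}(R))=G_0(R)/\mathbb Z[R]$ is not finitely generated, and $R$ is not singular equivalent to any order.
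\end{Remark}

\end{document}
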